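\documentclass[journal, twocolumn]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\GF}{{\mathrm{GF}}}
\newcommand{\bldzero}{{\mathbf{0}}}
\newcommand{\code}{{\mathcal{C}}}
\newcommand{\Code}{{\mathbb{C}}}
\newcommand{\decoder}{{\mathcal{D}}}
\newcommand{\In}{{\mathrm{in}}}
\newcommand{\JJ}{{\mathcal{J}}}
\newcommand{\KK}{{\mathcal{K}}}
\newcommand{\LL}{{\mathcal{L}}}
\newcommand{\RR}{{\mathcal{R}}}
\newcommand{\Interval}[1]{{\langle #1 \rangle}}
\newcommand{\eqed}{\hspace*{\fill}$\square$}

\title{A Direct Proof for Combined \\ Block--Symbol Error Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Roth and Vontobel that their array codes simultaneously correct block errors, block erasures, symbol errors, and symbol erasures. The proof writes down the formula that recovers one erased column and uses it twice. The same formula yields a decoder that is efficient for any fixed number of block errors, given an efficient decoder for the underlying symbol-correcting code.
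\end{abstract}

\begin{IEEEkeywords}
Array code, decoding, erasure recovery, phased burst error, symbol error.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:introduction}

A memory device can lose a whole block of cells and also suffer isolated faults in other blocks. If its contents are written as an $m \times n$ array with one block per column, then a code for the device has to cope with a few arbitrarily corrupted columns together with a few corrupted entries elsewhere.

Roth and Vontobel~\cite{RV} built such a code from a linear code $\code$ of length $n$ and an $m \times (mn)$ parity-check matrix $H_\In$. Their main theorem~\cite[Theorem~5]{RV} shows that the two kinds of damage have separate budgets: one for columns, set by $\code$, and one for entries, set by $H_\In$. We prove this theorem in full, along the following lines.
\begin{itemize}
\item
Treat all suspect columns, and any one further column, as erased. Erasure recovery in $\code$ expresses each of them in terms of the remaining columns.
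\item
For the difference of two competing codewords, the expression for the further column is a linear relation among too few columns of $H_\In$. Hence that column of the difference is zero.
\item
The expressions for the suspect columns now involve only zero columns, so the entire difference is zero.
\end{itemize}

\subsection{Paper Overview}

Section~\ref{sec:construction} recalls the channel and the code and proves the theorem. The complete argument consists of Lemma~\ref{lem:recovery} and the proof of Theorem~\ref{thm:main}, and it relies on no cited result. Section~\ref{sec:decoding} turns the argument into a decoding algorithm.

\subsection{Related Work}

An earlier approach to combined burst and symbol errors, through generalized concatenation, is due to Zinov'ev and Zyablov~\cite{ZZ}; see Bitzer \emph{et al.}~\cite{BDRY} for a recent study of a related model.

The only previous proof of Theorem~\ref{thm:main} that we know is the original one. It follows the rank method of Metzner and Kapturowski~\cite{MK} and Haslach and Vinck~\cite{HV}. Block erasures are first removed by a puncturing reduction, taken from the proof of~\cite[Theorem~2]{RV}. The rank of a transformed difference array is then bounded from below, and the size of its column support from above. These bounds are shown to conflict with a support--rank inequality~\cite[Lemma~1]{RV}, which comes from the Singleton bound for an auxiliary code.

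We keep from that proof the standard step of subtracting two candidates, and the observation that few columns of $H_\In$ are involved outside the suspect blocks. The reduction, the two bounds, the auxiliary code, and the inequality are all replaced by one identity, which shows directly that each column vanishes.

Multiplying a codeword by a word with prescribed zeros is a familiar device. It belongs to the circle of ideas around the distance bounds of Roos~\cite{Roos} and van Lint and Wilson~\cite{LW}, and the error-correcting pairs of Pellikaan~\cite{Pellikaan} and K\"otter~\cite{Koetter}; see also Randriambololona~\cite[Lemmas~6 and~7]{Ran}. Our identity is an instance of this device, and our contribution is its application to the block--symbol problem.

The decoder of Section~\ref{sec:decoding} is a counterpart of the one in~\cite[Section~IV-B]{RV}. That decoder cancels all symbol erasures but one and calls a decoder for $\code$. Ours cancels the corrupted columns and calls a decoder for the code defined by $H_\In$.

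\subsection{Notation}

We follow the notation of~\cite{RV}. All codes and matrices are over $F = \GF(q)$, and $\Interval{n} = \{0,1,\ldots,n-1\}$. An $m \times n$ array $\Gamma$ has columns $\Gamma_j$ and entries $\Gamma_{\kappa,j}$, for $\kappa \in \Interval{m}$ and $j \in \Interval{n}$. Column indexes always range over $\Interval{n}$.

\section{The Code Construction}
\label{sec:construction}

\subsection{Channel Model and Code Definition}

An $m \times n$ array $\Gamma$ is stored and an array $\Upsilon$ is read. The two agree except possibly in the following places:
\begin{itemize}
\item
(T1) \emph{Block errors:} a set $\JJ$ of $\tau$ columns.
\item
(T2) \emph{Block erasures:} a set $\KK$ of $\rho$ columns, disjoint from $\JJ$.
\item
(T3) \emph{Symbol errors:} a set $\LL$ of $\vartheta$ positions outside the columns of $\JJ \cup \KK$.
\item
(T4) \emph{Symbol erasures:} a set $\RR$ of $\varrho$ positions outside the columns of $\KK$, disjoint from $\LL$.
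\end{itemize}
The decoder is given only $\Upsilon$, $\KK$, and $\RR$.

The code is that of~\cite[Definition~4]{RV}.

\begin{definition}
\label{def:code}
Take a linear $[n,k,d]$ code $\code$, a positive integer $\delta$, and a matrix
\[
H_\In = ( \, H_0 \mid H_1 \mid \cdots \mid H_{n-1} \, )
\]
made of $m \times m$ blocks, such that
\begin{itemize}
\item[(a)]
any $\delta-1$ or fewer columns of $H_\In$ are linearly independent, and
\item[(b)]
all the blocks $H_j$ are invertible.
\end{itemize}
An $m \times n$ array $\Gamma$ belongs to the linear code $\Code = (\code,H_\In)$ if and only if all rows of
\begin{equation}
\label{eq:transformed}
( \, H_0 \Gamma_0 \mid H_1 \Gamma_1 \mid \cdots \mid H_{n-1} \Gamma_{n-1} \, )
\end{equation}
lie in $\code$.\eqed
\end{definition}

\subsection{Error Correction Capabilities}

We first write out erasure recovery in $\code$.

\begin{lemma}
\label{lem:recovery}
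Let $B \subseteq \Interval{n}$ have size at most $d-2$, and let $j \in \Interval{n}$. There are scalars $a_{j,i} \in F$ such that every $\Gamma \in \Code$ satisfies
\begin{equation}
\label{eq:recovery}
H_j \Gamma_j = \sum_{i \notin B \cup \{j\}} a_{j,i} \, H_i \Gamma_i \; .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Deleting the fewer than $d$ coordinates in $B \cup \{j\}$ is an injective linear map on $\code$, so it has a linear left inverse. In particular, there are scalars $a_{j,i}$ with $c_j = \sum_{i \notin B \cup \{j\}} a_{j,i} c_i$ for all $c \in \code$. Apply this to each row of~(\ref{eq:transformed}).
\end{IEEEproof}

The next statement is~\cite[Theorem~5]{RV}.

\begin{theorem}
\label{thm:main}
The code $\Code$ has a decoder that returns the stored array under every combination of (T1)--(T4) with
\begin{equation}
\label{eq:budget}
2\tau + \rho \le d-2
\quad \textrm{and} \quad
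2\vartheta + \varrho \le \delta-1 \; .
\end{equation}
\end{theorem}

\begin{IEEEproof}
Call a codeword a \emph{candidate} if it could have produced $\Upsilon$, with the given $\KK$ and $\RR$, subject to~(\ref{eq:budget}). The stored array is a candidate, so it suffices to show that there is only one.

Let $\Delta \in \Code$ be the difference of two candidates, with error sets $\JJ, \LL$ and $\JJ', \LL'$. By~(\ref{eq:budget}), the set $B = \JJ \cup \JJ' \cup \KK$ has size at most $d-2$, and $\Delta$ has at most $|\LL \cup \LL' \cup \RR| \le \delta-1$ nonzero entries outside the columns of $B$. Apply~(\ref{eq:recovery}) to $\Delta$.

For $j \notin B$, only entries of $\Delta$ outside $B$ appear in~(\ref{eq:recovery}), each multiplying its own column of $H_\In$. Thus~(\ref{eq:recovery}) is a linear relation among at most $\delta-1$ columns of $H_\In$, and by~(a) all its coefficients are zero. The coefficients on the left-hand side are the entries of $\Delta_j$, so $\Delta_j = \bldzero$.

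For $j \in B$, the right-hand side of~(\ref{eq:recovery}) is now zero, so $\Delta_j = \bldzero$ by~(b). Hence $\Delta = 0$.
\end{IEEEproof}

\begin{remark}
The identity explains two features noted in~\cite[Remarks~6 and~9]{RV}. The bound in~(\ref{eq:budget}) is $d-2$ because column $j$ is erased in addition to $B$. Also, the theorem can fail if the array~(\ref{eq:transformed}) is only required to lie in a linear code over $\GF(q^m)$. In that case the $a_{j,i}$ act as $m \times m$ matrices and, unlike scalars, need not map a column of $H_\In$ to a multiple of itself.\eqed
\end{remark}

\begin{remark}
The proof needs~(a) only for columns taken from at most $k+1$ blocks of $H_\In$. Indeed, the functionals $c \mapsto c_i$ on $\code$ span a space of dimension $k$, so for each $j$ we may choose at most $k$ of the $a_{j,i}$ to be nonzero.

When $d = n-k+1$ and $0 < k < n$, this restricted form of~(a) is also necessary, given~(b). Suppose that $\sum_{j \in U} H_j X_j = \bldzero$, where $|U| = k+1$ and the vectors $X_j$ have between $1$ and $\delta-1$ nonzero entries in total. The restriction of $\code$ to $U$ is a $[k{+}1,k,2]$ code, so it is defined by one equation $\sum_{j \in U} h_j c_j = 0$ with all $h_j \ne 0$. The rows of $(h_j^{-1} H_j X_j)_{j \in U}$ satisfy this equation and therefore extend to codewords of $\code$. By~(b), we obtain a nonzero $\Delta \in \Code$ with $\Delta_j = h_j^{-1} X_j$ for $j \in U$. Erasing the $d-2$ columns outside $U$ and at most $\delta-1$ further entries makes $\Delta$ indistinguishable from $0$.\eqed
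\end{remark}

\section{A Decoding Algorithm}
\label{sec:decoding}

Let $\code_\In$ be the code of all $m \times n$ arrays $X$ with $\sum_j H_j X_j = \bldzero$. By~(a), its minimum distance is at least $\delta$. Let $\decoder$ be a decoder for $\code_\In$ that corrects $\vartheta$ symbol errors and $\varrho$ symbol erasures whenever $2\vartheta + \varrho \le \delta-1$. With $\decoder$, the two uses of~(\ref{eq:recovery}) can be carried out on $\Upsilon$ itself.

Go through the sets $\JJ' \subseteq \Interval{n} \setminus \KK$ with $2|\JJ'| + \rho \le d-2$, in order of increasing size. For each one, put $B = \JJ' \cup \KK$, find the scalars of Lemma~\ref{lem:recovery} by Gaussian elimination, and run the following trial.
\begin{enumerate}
\item
\label{step:outside}
For each $j \notin B$, form an array from $\Upsilon$ by keeping column $j$, setting the columns of $B$ to zero, and multiplying every other column $i$ by $-a_{j,i}$. Apply $\decoder$ to this array with erasure set $\RR$, and let $\hat{\Gamma}_j$ be column $j$ of the result. Abandon the trial if $\decoder$ fails.
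\item
\label{step:inside}
For each $j \in B$, set $\hat{\Gamma}_j = H_j^{-1} \sum_{i \notin B} a_{j,i} H_i \hat{\Gamma}_i$.
\item
\label{step:test}
Output $\hat{\Gamma}$ and stop if $\hat{\Gamma} \in \Code$ and, apart from $\RR$ and the columns of $B$, it differs from $\Upsilon$ in at most $(\delta-1-\varrho)/2$ positions.
\end{enumerate}

\begin{theorem}
\label{thm:decoder}
Under~(\ref{eq:budget}), the algorithm outputs the stored array within $(n+1)^\tau$ trials. Each trial makes at most $n$ calls to $\decoder$, and its number of other operations in $F$ is polynomial in $mn$.
\end{theorem}

\begin{IEEEproof}
An array that passes Step~\ref{step:test} is a candidate, so it equals the stored array $\Gamma$ by the proof of Theorem~\ref{thm:main}.

Consider the trial $\JJ' = \JJ$. By~(\ref{eq:recovery}), the column scaling in Step~\ref{step:outside} takes $\Gamma$ to a codeword of $\code_\In$ whose column $j$ is $\Gamma_j$. It takes $\Upsilon$ to an array that agrees with this codeword outside $\LL \cup \RR$. Hence $\decoder$ succeeds and $\hat{\Gamma}_j = \Gamma_j$ for $j \notin B$. By~(\ref{eq:recovery}) again, Step~\ref{step:inside} recovers the other columns of $\Gamma$, and Step~\ref{step:test} accepts.

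Finally, $\Interval{n}$ has at most $(n+1)^\tau$ subsets of size at most $\tau$, and all work outside $\decoder$ is linear algebra on matrices of size polynomial in $mn$.
\end{IEEEproof}

\begin{example}
Let $\code$ be the generalized Reed--Solomon (GRS) code with parity checks $\sum_i \alpha_i^s c_i = 0$ for $s \in \Interval{d-1}$, where the $\alpha_i$ are distinct and nonzero. The polynomial $\prod_{b \in B \setminus \{j\}} (x - \alpha_b)$ has degree at most $d-2$, so its values at the $\alpha_i$ form a parity check. We may therefore take
\[
a_{j,i} = - \prod_{b \in B \setminus \{j\}}
\frac{\alpha_i - \alpha_b}{\alpha_j - \alpha_b} \; .
\]
If $\code_\In$ is also a GRS code, as in~\cite[Example~11]{RV}, then $\decoder$ can be a standard GRS decoder. For each fixed $\tau$, all patterns satisfying~(\ref{eq:budget}) are then corrected in polynomial time, however the symbol errors are spread over the columns.\eqed
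\end{example}

The number of trials can grow exponentially with $\tau$, so Theorem~\ref{thm:decoder} does not settle the general efficient decoding problem posed in~\cite{RV}.

\end{document}
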